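\documentclass{article}

\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tw}{tw}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\title{The asymptotic local treewidth of sparse random graphs, with applications to noisy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The local treewidth $t_k(G)$ is the largest treewidth of a $k$-vertex subgraph of $G$. For $G(n,d/n)$, earlier work gives its order of magnitude when $k\le n^{1-\epsilon}$ and $d$ is bounded away from $1$. We determine it up to a factor $1+o(1)$, in terms of the number of cubic graphs of given size and treewidth. For fixed $d>1$ the formula holds whenever $\log n\ll k\ll n$, and its value lies asymptotically between $1/6$ and $1/3$ times $k\log d/\log(n/k)$. It also applies when $d$ grows or tends to $1$. We use it to find the order of $t_k$, with absolute constants, for every $k$ and every $d$ above the critical window. Finally, we find the order of the local treewidth of all noisy trees of bounded degree, and disprove a conjecture of Mehta and Reichman on noisy trees of large degree.
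\end{abstract}

\section{Introduction}

The treewidth of a graph records how small its pieces can be made when it is cut apart along a tree. We start with the formal definition.

\begin{definition}[Treewidth]
A tree decomposition of a graph $G$ assigns to each node of a tree a subset of $V(G)$, called a bag, so that every edge of $G$ lies in some bag and the bags containing any given vertex form a nonempty subtree. The treewidth $\tw(G)$ is the least $t$ for which $G$ has a tree decomposition whose bags have at most $t+1$ vertices.
\end{definition}

For fixed $d>1$, the binomial random graph $G(n,d/n)$ has treewidth linear in $n$ with high probability\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} (w.h.p.)~\cite{LLO}. Its small subgraphs are much simpler. Mehta and Reichman~\cite{MR} used this to design algorithms for containing contagion, and for that purpose they studied the following parameter.

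\begin{definition}[Local Treewidth]
For an $n$-vertex graph $G$ and $k\le n$, let $t_k(G)$ be the maximum of $\tw(F)$ over the subgraphs $F$ of $G$ with at most $k$ vertices.
\end{definition}

Their main theorem says that if $k\le n^{1-\epsilon}$ and $d$ is bounded away from $1$, then w.h.p.
\begin{align*}
\Omega\left(\frac{k}{\log n}\right)\le t_k(G(n,d/n))\le 3+O\left(\frac{k\log d}{\log n}\right).
\end{align*}
They conjectured that the upper bound has the right order. This can now be deduced from work of Krivelevich and Nenadov~\cite{KN}, as we explain in Subsection~\ref{sub:related}. These arguments lose unspecified constant factors. They also do not describe the passage from $k/\log n$ to linear treewidth as $k$ approaches $n$, or the behavior as $d$ approaches $1$.

In this paper we give an asymptotic formula for the local treewidth. It says that a suitable first moment bound is correct up to a factor $1+o(1)$. From the formula we derive the order of $t_k$ for all $k$ and all $d$ above the critical window. We then apply our bounds to the second model of~\cite{MR}.

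\begin{definition}[Noisy Trees]
Given a tree $T$ on $n$ vertices, the noisy tree $T'$ is the union of $T$ and $G(n,1/n)$ on the same vertex set.
\end{definition}

\section{Our results}

\subsection{Local treewidth bounds}

All logarithms are natural. Let $G=G(n,p)$ with $p=d/n$ and $1<d\le n$, where $d$ and $k$ may depend on $n$. Throughout, we write
\begin{align*}
\beta=1-\frac1d,\qquad N=\beta^3n,\qquad x=k\log d,\qquad L=\log\frac Nx,\qquad R=\frac xL .
\end{align*}

Our formula is expressed in terms of cubic graphs. Let $c(r,t)$ be the number of isomorphism classes of connected cubic multigraphs with $2r$ vertices and treewidth at least $t$, and put
\begin{align*}
\Psi=\max\left\{t:\ c(r,t)\,d^k\ge N^r\text{ for some integer }1\le r\le x\right\}.
\end{align*}
Let $\tau(m)$ be the largest treewidth of a graph with at most $m$ vertices and maximum degree at most $3$. Our main result is:

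\begin{theorem}\label{thm:main}
Suppose that $R\to\infty$ and $L/\log(2d)\to\infty$. Then w.h.p.
\begin{align*}
t_k(G)=(1+o(1))\,\Psi .
\end{align*}
Moreover,
\begin{align*}
\left(\tfrac16-o(1)\right)R\le\Psi\le\tau(2R)\le\left(\tfrac13+o(1)\right)R,
\end{align*}
and $\Psi=(1+o(1))\tau(2R)$ if $x=N^{o(1)}$.
\end{theorem}

For fixed $d$ we have $L=\log(n/k)+O(1)$, which gives the following special case.

\begin{corollary}\label{cor:fixed}
Fix $d>1$, and suppose that $k/\log n\to\infty$ and $k=o(n)$. Then w.h.p.
\begin{align*}
\left(\frac16-o(1)\right)\frac{k\log d}{\log(n/k)}\le t_k(G)\le\left(\frac13+o(1)\right)\frac{k\log d}{\log(n/k)} .
\end{align*}
If also $k=n^{o(1)}$, then w.h.p. $t_k(G)=(1+o(1))\,\tau(2k\log d/\log n)$.
\end{corollary}

The next theorem places no restriction on $k$.

\begin{theorem}\label{thm:order}
The following hold w.h.p. for all $2\le k\le n$ simultaneously, with absolute implied constants.
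\begin{enumerate}[label=(\alph*)]
\item If $2\le d\le n$, then
\begin{align*}
t_k(G)=\Theta\left(1+\frac{k\log d}{\log(dn/k)}\right).
\end{align*}
\item If $d=1+\epsilon$ with $0<\epsilon\le1$ and $\epsilon^3n\to\infty$, then
\begin{align*}
t_k(G)=\Theta\left(1+\frac{\epsilon k}{\log(2\epsilon^2n/k)}\right)
\end{align*}
for $k\le\epsilon^2n$, and $t_k(G)=\Theta(\epsilon^3n)$ for larger $k$.
\end{enumerate}
The lower bounds are attained by subgraphs of maximum degree at most $3$.
\end{theorem}

By part (a), when $d\ge2$ the hypotheses of Theorem~\ref{thm:main} say exactly that the local treewidth tends to infinity and is $o(k)$.

For a noisy tree whose base tree has maximum degree $\Delta$, the upper bound in~\cite{MR} is $3+O(k(\log k+\log\Delta)/\log n)$. We remove the $\log k$ term and show that the $\log\Delta$ term is needed.

\begin{theorem}\label{thm:noisy}
Let $T$ denote an $n$-vertex tree of maximum degree $\Delta\ge2$.
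\begin{enumerate}[label=(\alph*)]
\item For every $T$, w.h.p. for all $2\le k\le n$,
\begin{align*}
t_k(T')=O\left(1+\frac{k\log\Delta}{\log(\Delta n/k)}\right).
\end{align*}
\item If $\Delta$ is fixed, then for every $T$, w.h.p. $t_k(T')=\Theta_\Delta(1+k/\log(2n/k))$ for all $2\le k\le n$.
\item If $9\le\Delta\le\sqrt n$, then there is a $T$ for which w.h.p. the bound in (a) is attained, up to an absolute constant, for all $2\le k\le n/\Delta$.
\end{enumerate}
\end{theorem}

Mehta and Reichman conjectured a bound of $O(k/\log n)$ for all noisy trees, whatever their degree, when $k$ is not too large. Part (c) disproves this. For example, with $\Delta=\lfloor\sqrt n\rfloor$ it gives $t_k(T')=\Omega(k)$ for all $2\le k\le\sqrt n$.

\subsection{Our techniques}

After its pendant trees are removed, a connected graph with $r\ge1$ more edges than vertices is described by a cubic multigraph on $2r$ vertices and a length for each edge. Up to smaller factors, each multigraph contributes $d^kN^{-r}$ to the expected number of such subgraphs of $G$ with at most $k$ vertices. This explains the definition of $\Psi$ and leads to the upper bound.

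For the lower bound we need a converse that holds for an \emph{arbitrary} family of cubic multigraphs, since we know nothing about the structure of those with unusually large treewidth. The difficulty is that the members of the family may vary freely in one part and agree in another. We choose a random member and reveal its edges one at a time, starting from a common spanning tree. An edge that had conditional probability $q$ is replaced by a path of length about $\log_d(Nq)$, much as in Shannon coding. The total length then depends, to first order, only on the size of the family, and it matches the first moment bound. The factors $q$ cancel in the second moment, which we bound using Kraft's inequality. A planting argument then shows that almost all paths of one such subdivision are present in $G$.

\subsection{Related work}\label{sub:related}

The treewidth of balls in random graphs was bounded through their number of edges by Dreier, Kuinke, Le Xuan and Rossmanith~\cite{DKLR}. Mehta and Reichman~\cite{MR} used a similar count for $t_k$, and our Lemma~\ref{lem:crude} is a variant of their argument. Their lower bound comes from embedding minors in expanders~\cite{Kri}.

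Krivelevich and Nenadov~\cite{KN} later showed that a graph whose small sets expand by a large factor $t$ contains as a minor every graph with $O(n\log t/\log n)$ vertices and edges. For graphs of maximum degree $3$ their proof uses branch sets of size $O(\log n/\log t)$. Inserting this into the argument of~\cite{MR} gives $t_k(G)=\Omega(k\log d/\log n)$ for large $d$. We therefore regard the case $k\le n^{1-\epsilon}$ of Theorem~\ref{thm:order}(a), with constants depending on $\epsilon$, as known. For fixed $d$ and $k=n^{1-o(1)}$, that lower bound is too small by an unbounded factor.

The case $k=n$ of Theorem~\ref{thm:order} is also known. Linear treewidth for fixed $d>1$ is due to Lee, Lee and Oum~\cite{LLO}, and the order $\epsilon^3n$ for $\epsilon=o(1)$ is due to Do, Erde and Kang~\cite{DEK}. The treewidth of a whole randomly perturbed graph is studied in~\cite{KKKO}.

Counting sparse graphs through their kernels is classical; see~\cite{JLR}. Lemma~\ref{lem:plant} is the planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. It builds on~\cite{ACO} and recasts the spread lemma of~\cite{ALWZ,FKNP}. The spread lemma itself loses a factor in $p$, which we cannot afford. Our contribution here is the distribution that we plant and the bound on its overlaps.

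Fomin and H{\o}ie~\cite{FH} proved that $m$-vertex graphs of maximum degree at most $3$ have pathwidth at most $(1/6+o(1))m$. Hence
\begin{align}\label{eq:FH}
\tau(m)\le\left(\tfrac16+o(1)\right)m .
\end{align}
A recent preprint of Gaspers~\cite{Gas} lowers this constant by about $0.0044$. Any such improvement lowers the constant $1/3$ in Theorem~\ref{thm:main} by twice as much.

\subsection{Future directions}

We do not evaluate $\Psi/R$ beyond the bounds $1/6$ and $1/3$. By Corollary~\ref{cor:fixed}, doing so for $k=n^{o(1)}$ is equivalent to finding the asymptotics of $\tau$, which to our knowledge is open. We also do not know whether $\Psi=(1+o(1))\tau(2R)$ for larger $k$, or whether an analogue of Theorem~\ref{thm:main} holds for random regular graphs.

\subsection{Organization}

Theorems~\ref{thm:main} and~\ref{thm:order} are proved in Section~\ref{sec:random}, where the central step is Proposition~\ref{prop:embed}. Theorem~\ref{thm:noisy} is proved in Section~\ref{sec:noisy}. The Appendix contains the calculation behind the constant $1/6$.

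\subsection{Preliminaries}

Multigraphs may have loops and parallel edges, and a loop adds $2$ to the degree. The treewidth of a multigraph is that of its underlying simple graph. \emph{Subcubic} means of maximum degree at most $3$. The \emph{excess} of a connected multigraph is its number of edges minus its number of vertices.

We use the following standard facts. Treewidth does not increase under taking minors, it is the maximum of the treewidths of the components, and it drops by at most $1$ when a vertex or an edge is deleted. In particular, a connected multigraph of excess $r$ has treewidth at most $r+2$. There are at most $4^m$ non-isomorphic trees on $m$ vertices.

Let $F$ be connected with excess $r\ge1$. Repeatedly deleting vertices of degree $1$ gives the \emph{core} of $F$. Suppressing the vertices of degree $2$ in the core gives the \emph{kernel}. Both are connected with excess $r$, and if $\tw(F)\ge3$ then both have the same treewidth as $F$. The kernel has minimum degree at least $3$. If $F$ is subcubic, its kernel is cubic and has $2r$ vertices.

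Since $\beta\le\log d$, we always have $\beta k\le x$.

\section{Local treewidth of random graphs}\label{sec:random}

We prove a quantitative form of Theorem~\ref{thm:main}. Fix $0<\delta\le1/100$, let $K=K(\delta)$ be sufficiently large, and consider the assumption
\begin{align}\label{eq:range}
R\ge K\qquad\text{and}\qquad L\ge K\log(2d).
\end{align}
Recall that $x=RL$. Under~\eqref{eq:range}, each of $R$, $R\log d$, $R\log L$ and $\log N=L+\log x$ is at most an arbitrarily small multiple of $x$ once $K$ is large enough. We use this without further comment.

\subsection{Counting cubic graphs}

\begin{lemma}\label{lem:count}
The numbers $c(r,t)$ satisfy the following bounds.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $c(r,0)\le(48r)^r$ for all $r\ge1$.
\item $c(r,\lfloor r/6\rfloor)\ge(r/36)^r$ for all sufficiently large $r$.
\item $c(r,t+s)\le8^r(18s)^s\,c(r-s,t)$ for all $t\ge3$ and $1\le s<r$.
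\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose a spanning tree in at most $16^r$ ways. Then pair the remaining $2r+2$ half-edges in $(2r+1)!!\le(3r)^r$ ways. Part (b) is proved in the Appendix.

For (c), take $H$ counted by $c(r,t+s)$ and delete $s$ edges outside a spanning tree. The result $H'$ is connected and subcubic, with excess $r-s$ and treewidth at least $t$. Its kernel is therefore counted by $c(r-s,t)$, and exactly $2s$ vertices of $H'$ are not kernel vertices.

We count the ways of recovering $H$ from this kernel. The core is obtained by placing at most $2s$ vertices on $3(r-s)$ edges, in at most $\binom{3r-s}{2s}\le8^r$ ways. The pendant trees are determined by listing, in breadth-first order, the number of children of each of the $2s$ non-kernel vertices. This gives at most $3^{2s}$ choices. Finally, the $2s$ missing half-edges can be paired in at most $(2s)^s$ ways.
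\end{proof}

\begin{lemma}\label{lem:psi}
Assume~\eqref{eq:range}. If $1\le r\le x$ and $c(r,t)d^k\ge N^r$, then $r\le R$. Furthermore,
\begin{align*}
\left(\tfrac16-\delta\right)R\le\Psi\le\tau(2R)\le\left(\tfrac13+\delta\right)R .
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}(a), such an $r$ satisfies
\begin{align*}
r\left(L+\log\frac{x}{48r}\right)\le x .
\end{align*}
As $r\le x$, this gives $r(L-4)\le x$, so $r\le2R$. Then $x/(48r)\ge L/96\ge1$, and the same inequality gives $r\le R$. Hence $\Psi\le\tau(2R)$, and the last inequality of the lemma follows from~\eqref{eq:FH}.

Now take $r=\lfloor(1-\delta)R\rfloor\ge R/2$. Then
\begin{align*}
r\log\frac{36N}{r}\le(1-\delta)x+R\log(72L)\le x .
\end{align*}
By Lemma~\ref{lem:count}(b), $\Psi\ge\lfloor r/6\rfloor\ge(1/6-\delta)R$.
\end{proof}

\subsection{Upper bound}

We apply the union bound to cores, so that pendant trees are not counted.

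\begin{lemma}\label{lem:first}
Let $1\le r\le x$, and let $t=0$ or $t\ge3$. The probability that $G$ has a connected subgraph with at most $k$ vertices, excess $r$ and treewidth at least $t$ is at most
\begin{align*}
\frac{c(r,t)\,d^k}{N^r}\cdot d^r\left(\frac{5x}{r}\right)^{3r}.
\end{align*}
\end{lemma}

\begin{proof}
The core $F$ of such a subgraph has the same three properties. In its kernel, split each vertex of degree $j\ge4$ into a path of $j-2$ vertices of degree $3$. The resulting cubic multigraph $H$ has the kernel as a minor, so it is counted by $c(r,t)$.

We recover $F$ by giving each of the $3r$ edges of $H$ a nonnegative length, where length $0$ means contraction. The lengths sum to $|E(F)|\le k+r$. So there are at most $c(r,t)\binom{k+4r}{3r}$ possibilities for $F$ up to isomorphism. If $F$ has $v\le k$ vertices, its expected number of copies in $G$ is at most
\begin{align*}
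n^vp^{v+r}\le d^kp^r=d^{k+r}\beta^{3r}N^{-r}.
\end{align*}
The lemma follows because $\binom{k+4r}{3r}\le((k+4r)/r)^{3r}$ and $\beta(k+4r)\le5x$.
\end{proof}

\begin{theorem}\label{thm:upper}
Assume~\eqref{eq:range}. With probability at least $1-2\ee^{-\delta x/2}$ we have $t_k(G)\le\Psi+2\delta R$.
\end{theorem}

\begin{proof}
We first exclude connected subgraphs with at most $k$ vertices and excess at least $r_1=\lceil2R\rceil$. By deleting edges outside a spanning tree, we may take the excess to be exactly $r_1$. Lemmas~\ref{lem:first} and~\ref{lem:count}(a) bound the probability of such a subgraph by
\begin{align*}
\ee^x\left(\frac{6000\,d\,x^3}{r_1^2N}\right)^{r_1}
\le\ee^x\left(1500\,dL^2\ee^{-L}\right)^{r_1}
\le\ee^{x-3Lr_1/4}\le\ee^{-x/2}.
\end{align*}

Let $s=\lceil\delta R\rceil\le2\delta R$. It remains to exclude connected subgraphs with at most $k$ vertices, treewidth at least $\Psi+s+1$ and excess $r<2R$. Such a subgraph has $r\ge\Psi+s-1>s$. The maximality of $\Psi$ gives $c(r-s,\Psi+1)d^k<N^{r-s}$. By Lemma~\ref{lem:count}(c) and $18s\le x$,
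\begin{align*}
\frac{c(r,\Psi+s+1)\,d^k}{N^r}\le8^r\left(\frac{18s}{N}\right)^s\le8^r\ee^{-Ls}\le8^r\ee^{-\delta x}.
\end{align*}
The function $(5x/r)^{3r}$ increases for $r\le x$. Summing Lemma~\ref{lem:first} over $s<r<2R$ therefore gives at most
\[
2R\,(8d)^{2R}\,(5L/2)^{6R}\,\ee^{-\delta x}\le\ee^{-\delta x/2}.\qedhere
\]
\end{proof}

\subsection{Lower bound}

The following approximate converse to Lemma~\ref{lem:first} makes no reference to treewidth and does not assume~\eqref{eq:range}.

\begin{prop}\label{prop:embed}
There is an absolute constant $C$ with the following property. Let $1\le r\le x$ be an integer and let $\theta\ge2$. Let $\cF$ be a family of pairwise non-isomorphic connected cubic multigraphs on $2r$ vertices, and suppose that
\begin{align}\label{eq:hyp}
|\cF|\,d^k\ge N^{r+1}(d\theta)^{24r}\qquad\text{and}\qquad\theta^3x^2\le rN .
\end{align}
Then for every $s\ge1$, with probability at least $1-C^r\theta^{-s/2}$, the graph $G$ contains a subdivision with at most $k$ vertices of a multigraph obtained from a member of $\cF$ by deleting fewer than $s$ edges.
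\end{prop}

We need three lemmas. For graphs $A,B$ with vertices in $[n]$, write $|B|$ for the number of edges of $B$, and $|A\cap B|$ for the number of common edges. The first lemma is from~\cite{MNSZ}, and we include its proof in the form we need.

\begin{lemma}\label{lem:plant}
Let $\mu$ be a probability distribution on subgraphs of $K_n$, and declare some ordered pairs of subgraphs to be bad. Suppose that, for independent $A,B\sim\mu$ and some $\eta>0$,
\begin{align*}
\E\left[p^{-|A\cap B|}\one\{(A,B)\text{ is bad}\}\right]\le\eta^2 .
\end{align*}
Then with probability at least $1-2\eta$ there are $A,B$ in the support of $\mu$ such that $B\subseteq G\cup A$ and $(A,B)$ is not bad.
\end{lemma}

\begin{proof}
Let $Z(Y)=\sum_{B\subseteq Y}\mu(B)p^{-|B|}$, and draw $A\sim\mu$ independently of $G$. For every graph $Y$ on $[n]$,
\begin{align*}
\Pr(G\cup A=Y)=\sum_{B\subseteq Y}\mu(B)\,p^{|Y|-|B|}(1-p)^{\binom n2-|Y|}=Z(Y)\Pr(G=Y).
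\end{align*}
Hence $\Pr(Z(G\cup A)\le\eta)\le\eta$. Given $A$, the event $B\subseteq G\cup A$ has probability $p^{|B|-|A\cap B|}$. So the terms of $Z(G\cup A)$ with $(A,B)$ bad have total expectation at most $\eta^2$, and their sum exceeds $\eta$ with probability at most $\eta$. Outside these two events, some positive term is not bad.
\end{proof}

We now construct $\mu$ under the hypotheses of Proposition~\ref{prop:embed}. From~\eqref{eq:hyp}, $r\le x$ and $\beta k\le x$ we get
\begin{align}\label{eq:small}
\frac kn\le\frac xN\le\theta^{-3}\qquad\text{and}\qquad\frac{k^2}{n}\le\frac{k^2}{\beta n}\le\frac{x^2}{N}\le r\theta^{-3}.
\end{align}

At least $|\cF|/16^r$ members of $\cF$ have a spanning tree isomorphic to one and the same tree $T_0$ on $[2r]$. Give each vertex of $[2r]$ three half-edges, and fix those used by $T_0$. Each of these members is obtained from $T_0$ by a perfect matching of the other $2r+2$ half-edges. Choose one matching for each member, and call the resulting set $\cM$. The matchings are distinct, so $|\cM|\ge|\cF|/16^r$. We call the $r+1$ pairs of a matching its \emph{chords}.

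Let $w=\lceil1/\beta\rceil$, so that $1\le\beta w\le2$. Consider the following experiment.

\begin{enumerate}
\item Choose $M\in\cM$ uniformly, and let $H=T_0\cup M$. Reveal the chords one at a time, always revealing the partner of the first unmatched half-edge in a fixed order. Let $q_e$ be the conditional probability of the chord $e$ given the earlier chords. Thus $\prod_{e\in M}q_e=1/|\cM|$.
\item For each edge $e$ of $H$, put
\begin{align*}
a_e=\begin{cases}
3+\lceil\log_d\theta^3\rceil&\text{if }e\in T_0,\\
3+\lceil\log_d(1+Nq_e)\rceil&\text{if }e\in M.
\end{cases}
\end{align*}
Choose $\ell_e$ uniformly from $\{a_e,\dots,a_e+w-1\}$, independently given $M$. Replace $e$ by a path of length $\ell_e$, closed if $e$ is a loop. We call this path the \emph{thread} of $e$.
\item Give each vertex $v$ of this subdivision an independent uniform label $\phi(v)\in[n]$.
\end{enumerate}

Let $\cG$ be the event that $\sum_e\ell_e\le k$ and $\phi$ is injective. On $\cG$, the labels define a subgraph $B$ of $K_n$ which is a subdivision of $H$ with at most $k$ vertices. Let $\mu$ be the law of $B$ given $\cG$.

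\begin{lemma}\label{lem:good}
We have $\Pr(\cG)\ge\ee^{-r}/2$.
\end{lemma}

\begin{proof}
Given the earlier chords, the expectation of $1/q_e$ is the number of possible partners. This is at most $2r+1\le3N$. So $W=\prod_{e\in M}(1+1/(Nq_e))$ has expectation at most $4^{r+1}$, and $W\le32^r$ with probability at least $1/2$.

Since $(\log d)/\beta\le1+\log d$, we have $d^{3+w}\le\ee^2d^5$. Whenever $W\le32^r$, it follows that
\begin{align*}
d^{\sum_e\ell_e}
&\le(\ee^2d^5)^{3r}\,\theta^{6r}\prod_{e\in M}(1+Nq_e)
=(\ee^6d^{15}\theta^6)^r\,\frac{N^{r+1}W}{|\cM|}\\
&\le(2^{18}d^{15}\theta^6)^r\,\frac{N^{r+1}}{|\cF|}\le d^k,
\end{align*}
by~\eqref{eq:hyp} and $\theta\ge2$. In that case there are at most $k$ labels. By~\eqref{eq:small}, they are distinct with probability at least $\ee^{-k^2/n}\ge\ee^{-r}$.
\end{proof}

Let $D(A,B)$ be the number of threads of $B$ that share an edge with $A$. The next lemma is our second moment estimate.

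\begin{lemma}\label{lem:overlap}
Let $A$ be a fixed subcubic subgraph of $K_n$ with at most $k$ vertices, at most $2r$ of which have degree $3$. Then, for an absolute constant $C_1$,
\begin{align*}
\E\left[\one_{\cG}\,p^{-|A\cap B|}\,\theta^{D(A,B)}\right]\le C_1^r .
\end{align*}
\end{lemma}

\begin{proof}
A \emph{walk} will mean a non-backtracking walk in $A$ with at least one edge. For a walk $Q$, let $|Q|$ be its length, and let $b(Q)$ count its interior visits to vertices of degree $3$ in $A$. Suppose that $\mathcal Q$ is a set of walks with a common first vertex, none of which is an initial part of another. Then Kraft's inequality holds in the form
\begin{align}\label{eq:kraft}
\sum_{Q\in\mathcal Q}2^{-b(Q)}\le3 .
\end{align}
Indeed, a random non-backtracking walk from that vertex begins with $Q$ with probability at least $2^{-b(Q)}/3$, and these events are disjoint. In particular,~\eqref{eq:kraft} applies to the walks of a given length. So for every vertex $z$,
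\begin{align}\label{eq:walks}
\sum_{Q\text{ from }z}d^{-|Q|}4^{-b(Q)}\le3\sum_{j\ge1}d^{-j}\le\frac3\beta .
\end{align}

\emph{Step 1: splitting the weight.}
A \emph{segment} of a thread is a maximal nonempty run of consecutive steps whose labels form edges of $A$. A segment is \emph{inner} if it contains neither the first nor the last step of the thread. An edge of $H$ is \emph{covered} if its whole thread is a segment.

Give a half-edge type $2$ if its edge is covered. Give it type $1$ if its edge is not covered but the step of the thread at this half-edge lies in $A$. Otherwise give it type $0$. There are at most $3^{6r}$ assignments of types. We fix one, $\sigma$, and bound the contribution of the outcomes with these types. If some edge of $H$ has exactly one half-edge of type $2$ in $\sigma$, that $H$ contributes nothing.

For $v\in[2r]$, let $j_v$ be the number of half-edges at $v$ of nonzero type, and call $v$ \emph{active} if $j_v\ge1$. Let $I_v$ be the indicator that $\phi(v)$ has degree at least $j_v$ in $A$. For an edge $e$ of $H$ whose thread has $i(e)$ inner segments, put
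\begin{align*}
Y_e=\theta^{i(e)}\prod_{Q\text{ a segment of }e}p^{-|Q|}4^{-b(Q)},
\end{align*}
provided that its half-edges have the types given by $\sigma$, and that its interior labels are distinct and outside $\phi([2r])$. In this case every segment is a walk, because $\ell_e\ge3$. Otherwise put $Y_e=0$.

Consider an outcome in $\cG$ with types $\sigma$. Every active $v$ has $I_v=1$. The segments have disjoint interiors, so the numbers $b(Q)$ sum to at most $2r$. A thread that shares an edge with $A$ has an inner segment or a half-edge of nonzero type. Therefore
\begin{align}\label{eq:split}
p^{-|A\cap B|}\theta^{D(A,B)}\le16^r\prod_{v\text{ active}}\theta^3I_v\ \prod_{e}Y_e .
\end{align}

\emph{Step 2: the interior labels.}
Condition on $M$, on lengths with $\sum_e\ell_e\le k$, and on distinct labels for $[2r]$. The variables $Y_e$ are now independent.

Suppose that $e$ is not covered. We sum over the possible lists of segments and their positions. Different segments prescribe the labels of disjoint sets of interior vertices. A segment $Q$ at a half-edge of type $1$ prescribes $|Q|$ labels. Since $np=d$, the sum over $Q$ is at most $3/\beta$ by~\eqref{eq:walks}. An inner segment $Q$ at a given position prescribes $|Q|+1$ labels, and its first label has at most $k$ possible values. The sum over $Q$ is then at most $3\theta k/(\beta n)$. So if $e$ has $j$ half-edges of type $1$,
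\begin{align*}
\E Y_e\le\left(\frac3\beta\right)^j\left(1+\frac{3\theta k}{\beta n}\right)^{\ell_e}.
\end{align*}
By~\eqref{eq:small}, the last factors have product at most $\exp(3\theta k^2/(\beta n))\le\ee^{3r}$.

Suppose that $e=uv$ is covered. Then all $\ell_e-1$ interior labels are prescribed, and
\begin{align*}
\E Y_e\le n\,d^{-\ell_e}\sum_Q4^{-b(Q)} .
\end{align*}
Here $Q$ ranges over the walks of length $\ell_e$ from $\phi(u)$ to $\phi(v)$ with no interior vertex in $\phi([2r])$.

\emph{Step 3: the lengths.}
We drop the restriction $\sum_e\ell_e\le k$ and average these bounds over the independent lengths. A covered edge contributes at most
\begin{align*}
\frac nw\,d^{-a_e}S_e\le\beta^{-2}Nd^{-a_e}S_e ,
\end{align*}
where $S_e$ is the sum of $4^{-b(Q)}$ over walks as above with $a_e\le|Q|<a_e+w$. Charge one factor $1/\beta$ to each of its half-edges. Given $M$ and the labels of $[2r]$, the contribution of $\sigma$ is thus at most
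\begin{align}\label{eq:middle}
(16\cdot3^6\ee^3)^r\prod_{v\text{ active}}\theta^3\beta^{-j_v}I_v\ \prod_{e\text{ covered}}Nd^{-a_e}S_e .
\end{align}

\emph{Step 4: the chords.}
Keep the distinct labels of $[2r]$ fixed and average over $M$, which is independent of them. In~\eqref{eq:middle}, only the factors of the covered chords depend on $M$. By the choice of $a_e$, each of these is at most $S_e/q_e$.

Suppose that the next half-edge to be matched is $h$, that it lies at the vertex $u$, and that it has type $2$. Given the earlier chords, the expected factor of its chord is at most
\begin{align*}
\sum_{h'}q_{hh'}\cdot\frac{S_{hh'}}{q_{hh'}}=\sum_{h'}S_{hh'},
\end{align*}
where $h'$ ranges over the possible partners. Every walk in this sum starts at $\phi(u)$ and stops at its first later visit to $\phi([2r])$. So no such walk is an initial part of another. Each walk occurs for at most three $h'$, because the labels are distinct. By~\eqref{eq:kraft}, the sum is at most $9$. If $h$ has another type, its chord contributes no factor. Taking conditional expectations from the last chord to the first, the chords contribute at most $9^{r+1}$ in total.

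\emph{Step 5: the labels of $[2r]$.}
Let $\nu(z)=1$ if $z$ has degree $3$ in $A$, let $\nu(z)=\beta$ if it has degree $1$ or $2$, and let $\nu(z)=0$ otherwise. An active vertex $v$ receives the label $z$ with probability $1/n$. Since $N=\beta^3n$, this label satisfies
\begin{align*}
\frac{\beta^{-j_v}I_v}{n}\le\frac{\nu(z)}{N}.
\end{align*}
Let $a$ be the common value of $a_e$ on $T_0$. Let $S(y,z)$ be the sum of $4^{-b(Q)}$ over all walks from $y$ to $z$ with $a\le|Q|<a+w$. We no longer require distinct labels. As $d^{-a}\le\theta^{-3}$, the remaining expectation is at most
\begin{align}\label{eq:forest}
\sum_{(z_v)_{v\text{ active}}}\ \prod_{v\text{ active}}\frac{\theta^3\nu(z_v)}{N}\ \prod_{uv\in T_0\text{ covered}}\frac{N}{\theta^3}\,S(z_u,z_v).
\end{align}

We claim that $\sum_z\nu(z)S(y,z)\le12$ for every $y$. Applying~\eqref{eq:kraft} to each of the $w$ lengths shows that the walks ending at vertices of degree at most $2$ contribute at most $3\beta w\le6$. Now consider the walks from $y$ that end at a vertex of degree $3$ and have $b(Q)=i$. None is an initial part of another, so they contribute at most $3\cdot2^{-i}$. Summing over $i\ge0$ proves the claim.

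The covered edges of $T_0$ form a forest on the active vertices. Root its components, and evaluate~\eqref{eq:forest} from the leaves towards the roots. By the claim, each non-root vertex, together with the edge to its parent, contributes at most $12$. By~\eqref{eq:small}, each root contributes
\begin{align*}
\frac{\theta^3}{N}\sum_z\nu(z)\le\frac{\theta^3(2r+\beta k)}{N}\le\frac{3\theta^3x}{N}\le3 .
\end{align*}
So~\eqref{eq:forest} is at most $12^{2r}$. Summing over $\sigma$, the expectation in the lemma is at most $3^{6r}(16\cdot3^6\ee^3)^r\,9^{r+1}\,12^{2r}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Call $(A,B)$ bad if $D(A,B)\ge s$. Lemma~\ref{lem:overlap} applies to every $A$ in the support of $\mu$. Together with Lemma~\ref{lem:good}, it shows that the hypothesis of Lemma~\ref{lem:plant} holds with $\eta^2=2(\ee C_1)^r\theta^{-s}$. So for a suitable $C$, with probability at least $1-C^r\theta^{-s/2}$, there are $A,B$ in the support with $B\subseteq G\cup A$ and $D(A,B)<s$. Every thread of $B$ that shares no edge with $A$ lies in $G$. Deleting the edges and interior vertices of the other threads leaves the required subgraph.
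\end{proof}

We now apply the proposition to cubic multigraphs of large treewidth.

\begin{theorem}\label{thm:lower}
Assume~\eqref{eq:range}. With probability at least $1-\ee^{-\delta^2x/400}$, the graph $G$ has a subcubic subgraph with at most $k$ vertices and treewidth at least $\Psi-4\delta R$.
\end{theorem}

\begin{proof}
Choose $1\le r_0\le x$ with $c(r_0,\Psi)d^k\ge N^{r_0}$. By Lemma~\ref{lem:psi}, we have $r_0\le R$ and $2r_0\ge\Psi\ge R/7$. Put
\begin{align*}
s=\lceil\delta R\rceil\le2\delta R,\qquad r=r_0-s\ge R/20,\qquad\theta=\ee^{\delta L/100}\ge2 .
\end{align*}
Let $\cF$ be the family counted by $c(r,\Psi-s)$. By Lemma~\ref{lem:count}(c) and $18s\le x$,
\begin{align*}
|\cF|\,d^k\ge8^{-r_0}(18s)^{-s}N^{r+s}\ge8^{-R}\ee^{\delta x}N^r .
\end{align*}
This gives the first condition in~\eqref{eq:hyp}, since $\theta^{24r}\le\ee^{\delta x/4}$ and $8^Rd^{24R}N\le\ee^{\delta x/2}$. The second holds because
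\begin{align*}
\frac{\theta^3x^2}{rN}\le20L\,\theta^3\ee^{-L}\le1 .
\end{align*}
Proposition~\ref{prop:embed} now gives a subcubic subgraph with at most $k$ vertices and treewidth at least $\Psi-2s$. The probability of failure is at most $C^R\ee^{-\delta^2x/200}\le\ee^{-\delta^2x/400}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each fixed $\delta$, assumption~\eqref{eq:range} holds for large $n$, and $x\to\infty$. Theorems~\ref{thm:upper} and~\ref{thm:lower} and Lemma~\ref{lem:psi} give all but the last assertion.

Suppose that $x=N^{o(1)}$, so that $r_1=\lfloor x/\log N\rfloor=(1-o(1))R$. Take a connected subcubic graph with at most $2r_1$ vertices and treewidth $t=\tau(2r_1)\ge3$. Its excess $r$ satisfies $1\le r\le r_1$, and its kernel shows that $c(r,t)\ge1$. Since $d^k\ge N^r$, we get
\[
\Psi\ge\tau(2r_1)\ge\tau(2R)-2(R-r_1)=\tau(2R)-o(R).\qedhere
\]
\end{proof}

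\subsection{The order of magnitude for all subgraph sizes}

We state the following upper bound so that it also covers noisy trees.

\begin{lemma}\label{lem:crude}
Let $F$ be a forest on $[n]$ of maximum degree $\Delta\ge0$. Let $0<d\le n$, and suppose that $h=\Delta+d\ge2$. Then w.h.p. $G'=F\cup G(n,d/n)$ satisfies, for all $k\le n$,
\begin{align*}
t_k(G')\le7+\frac{15\,k\log h}{\log(hn/k)} .
\end{align*}
\end{lemma}

\begin{proof}
The bound increases with $k$. So it suffices to prove it for connected induced subgraphs with exactly $k$ vertices, with failure probability $n^{-2}$ for each $k$. Let $\Lambda=\log(hn/k)$. The bound is trivial if $\Lambda<8\log h$. Otherwise put $m=\lceil6(k\log h+\log n)/\Lambda\rceil$. Since $\log n\le\Lambda+k$, the number $m$ is at most the claimed bound.

The edges of $G'$ are independent, and every expected degree is at most $h$. By Cayley's formula, the expected number of $k$-vertex subtrees of $G'$ is at most $k^{k-2}nh^{k-1}/k!\le nh^{3k}$.

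A connected induced subgraph has a spanning tree containing all of its edges from $F$. If its treewidth exceeds $m$, it has $m$ further edges, none of them in $F$. We have $2k/m\le\Lambda/2\le\ee^{\Lambda/4}$ and $h^2\le\ee^{\Lambda/4}$. So the probability of such a subgraph is at most
\[
nh^{3k}\left(\frac{2k^2h}{mn}\right)^m
=nh^{3k}\left(\frac{2k}{m}\,h^2\ee^{-\Lambda}\right)^m
\le nh^{3k}\ee^{-\Lambda m/2}\le n^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix $\delta=1/100$, so that $K$ is an absolute constant. By Lemma~\ref{lem:psi} and Theorems~\ref{thm:upper} and~\ref{thm:lower}, there is an absolute $\gamma>0$ such that~\eqref{eq:range} implies
\begin{align}\label{eq:rough}
\Pr\left(R/10\le t_k(G)\le R\right)\ge1-\ee^{-\gamma x},
\end{align}
with the lower bound attained by a subcubic subgraph. Recall that~\eqref{eq:range} also implies $x\ge\log N$. In addition, w.h.p. $G$ has an edge, so $t_k(G)\ge1$ for all $k\ge2$.

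(a) The upper bound is Lemma~\ref{lem:crude} with $F$ edgeless. For the lower bound, let $\rho=k\log d/\log(dn/k)\le k$. At $k=\lfloor2^{-4K}n\rfloor$ we have $\rho=\Omega(n)$. By monotonicity in $k$, we may therefore assume that $k\le2^{-4K}n$. Put
\begin{align*}
\lambda=\log(n/k),\qquad d'=\min\{d,\ee^{\lambda/(4K)}\}\ge2,
\end{align*}
and let $N',x',L',R'$ be the parameters belonging to $n,k,d'$. Then
\begin{align*}
\lambda\ge L'\ge\lambda-\log(8\lambda)\ge\lambda/2\ge K\log(2d')
\end{align*}
and $R'\ge k(\log d')/\lambda\ge\rho/(4K)$.

If $R'<K$, then $\rho=O(1)$ and a single edge suffices. Otherwise apply~\eqref{eq:rough} to $G(n,d'/n)$, which we may regard as a subgraph of $G$. Since $x'\ge k\log2$ and $x'\ge\log N'\ge\log(n/8)$, the failure probability is at most $(n/8)^{-\gamma/2}2^{-\gamma k/2}$. The sum of these over $k$ is $o(1)$.

(b) Both $\beta$ and $\log d$ lie in $[\epsilon/2,\epsilon]$, so
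\begin{align*}
\frac{\epsilon^2n}{8k}\le\ee^L\le\frac{2\epsilon^2n}{k}.
\end{align*}
Let $k_1$ be the largest power of two not exceeding $4^{-K}\epsilon^2n/8$. For $k\le k_1$ we have $L\ge K\log(2d)$, and $R=R(k)$ has the same order as $\epsilon k/\log(2\epsilon^2n/k)$. In this range $R(k)$ is increasing, and $R(2k)\le4R(k)$ when $2k\le k_1$. Also $R(1)\le1$ and $R(k_1)=\Theta(\epsilon^3n)\to\infty$.

Let $k_0$ be the least power of two with $R(k_0)\ge K$, so that $R(k_0)\le4K$. Apply~\eqref{eq:rough} to all powers of two from $k_0$ to $k_1$. The corresponding values of $x$ double at each step, and the first is at least $\log N\to\infty$. So the total failure probability is $o(1)$. Monotonicity of $t_k$ now gives the result for all $k\le k_1$.

For $k>k_1$ the claim is that $t_k(G)=\Theta(\epsilon^3n)$, and the lower bound again follows by monotonicity. For the upper bound we use the classical fact that, when $\epsilon\le1$ and $\epsilon^3n\to\infty$, w.h.p. every component of $G$ has excess $O(\epsilon^3n)$; see~\cite[Chapter 5]{JLR} and~\cite{PW}.
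\end{proof}

\section{Local treewidth of noisy trees}\label{sec:noisy}

For the lower bounds we contract pieces of the tree, as was done for the path in~\cite{MR}. Suppose that $T$ contains $m$ disjoint subtrees, each with $b\le\sqrt n$ vertices. Form an auxiliary graph on these subtrees by joining two of them when an edge of $G(n,1/n)$ runs between them. This is a binomial random graph $G(m,p')$ with
\begin{align}\label{eq:aux}
p'=1-(1-1/n)^{b^2}\ge\frac{b^2}{2n}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
(a) Apply Lemma~\ref{lem:crude} with $F=T$ and $d=1$.

(b) The upper bound follows from (a). For the lower bound, let $b=8\Delta$ and cut up $T$ in the standard way (see~\cite{KNa}). Root $T$, and repeatedly remove a minimal subtree that consists of a vertex and all its descendants and has at least $b$ vertices. Each piece has at most $\Delta b$ vertices, and fewer than $b$ vertices remain at the end. Trimming the pieces gives $m\ge n/(2\Delta b)$ disjoint subtrees with exactly $b$ vertices each. By~\eqref{eq:aux}, $p'\ge2/m$.

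We may assume that $k\ge2b$. Let $k'=\min\{m,\lfloor k/b\rfloor\}=\Omega_\Delta(k)$. By Theorem~\ref{thm:order}(a), w.h.p. for all such $k$ the auxiliary graph has a subgraph with at most $k'$ vertices and treewidth $\Omega(k'/\log(2m/k'))$. This subgraph is a minor of a subgraph of $T'$ with at most $bk'\le k$ vertices.

(c) Let $b=\Delta-1$ and $m=\lfloor n/b\rfloor$. Take $m$ stars with $b$ vertices each, join their centers in a path, and use the remaining vertices to extend this path. The resulting tree $T$ has maximum degree $\Delta$. By~\eqref{eq:aux}, the auxiliary graph on the stars has $p'\ge d'/m$, where $d'=b/4\ge2$.

We may assume that $8\le k\le n/\Delta$. Let $k'=\lfloor k/4\rfloor\le m$. By Theorem~\ref{thm:order}(a), w.h.p. for all such $k$ the auxiliary graph has a \emph{subcubic} subgraph with at most $k'$ vertices and treewidth
\begin{align*}
\Omega\left(\frac{k'\log d'}{\log(d'm/k')}\right)=\Omega\left(\frac{k\log\Delta}{\log(\Delta n/k)}\right).
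\end{align*}
To realize it as a minor in $T'$, we need only the center and at most three leaves of each star involved. This uses at most $4k'\le k$ vertices.
\end{proof}

\appendix

\section{Treewidth of random cubic graphs}

Here we prove Lemma~\ref{lem:count}(b). We follow the first moment method of Bollob\'as~\cite{Bol}, after improving the cut locally in the spirit of Kostochka and Melnikov~\cite{KM}.

\begin{lemma}\label{lem:cut}
Let $H$ be a simple cubic graph on $m$ vertices with $\tw(H)+1\le m/12$. Then, for some $0\le y\le1/12$, its vertices can be split into two parts, each of size at least $(2/9+y)m$, so that the edges between the parts form a matching of size $ym$.
\end{lemma}

\begin{proof}
The branchwidth of $H$ is at most $\tw(H)+1$~\cite{RS}. In a branch decomposition, some edge of the tree has at least a third of the leaves on each side. So $E(H)$ can be split into $E_1$ and $E_2$, each with at least $m/2$ edges, so that at most $m/12$ vertices meet both. Call these vertices \emph{mixed}.

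Let $U_i$ be the set of vertices with at least two edges in $E_i$. An edge between $U_1$ and $U_2$ is in the minority at one of its ends, and each mixed vertex has exactly one minority edge. So the cut has at most $m/12$ edges. Also $m\le2|E_i|\le3|U_i|+m/12$, which gives $|U_i|\ge11m/36$.

While some vertex has at least two edges in the cut, move it to the other part. Each move makes the cut smaller. We end with a matching of some size $ym$, after at most $(1/12-y)m$ moves. Both parts then have at least $(11/36-1/12+y)m=(2/9+y)m$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}(b)]
Let $m=2r$. Give each of $m$ vertices three half-edges, and pair the half-edges uniformly at random. The expected number of sets of $um$ vertices whose cut is a matching of size $ym$ is
\begin{align*}
\binom{m}{um}\binom{um}{ym}\binom{m-um}{ym}\,9^{ym}\,(ym)!\,
\frac{((3u-y)m-1)!!\,((3-3u-y)m-1)!!}{(3m-1)!!}
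\end{align*}
when $(3u-y)m$ is even, and is zero otherwise. Write $f(z)=-z\log z$, with $f(0)=0$. By Stirling's formula, the expectation is at most $\exp(m\Phi(u,y)+O(\log m))$, where
\begin{align*}
\Phi(u,y)={}&f(u-y)+f(1-u-y)+f(y)+\left(2y-\tfrac32\right)\log3\\
&-\tfrac12f(3u-y)-\tfrac12f(3-3u-y).
\end{align*}

We maximize $\Phi$ subject to $0\le y\le1/12$ and $2/9+y\le u\le7/9-y$. The second derivative in $u$ of $f(u-y)-\frac12f(3u-y)$ is
\begin{align*}
\frac{9}{2(3u-y)}-\frac1{u-y},
\end{align*}
which is positive because $3u>7y$. The same holds with $1-u$ in place of $u$. So $\Phi$ is convex in $u$ and symmetric about $u=1/2$. It follows that $\Phi(u,y)\le g(y)$, where $g(y)=\Phi(2/9+y,y)$. For $0<y\le1/12$,
\begin{align*}
g'(y)=\log\frac{2/3+2y}{y}+2\log\frac{7/3-6y}{7/3-4y}\ge\log10+2\log\frac{11}{12}>0 .
\end{align*}
Hence
\begin{align*}
\Phi(u,y)\le g(1/12)=\frac1{36}\log\frac{2^{41}\,5^{15}}{11^{22}}<-0.005 .
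\end{align*}
There are $O(m^2)$ choices of $(u,y)$. So with probability $1-o(1)$ as $m\to\infty$, there is no partition as in Lemma~\ref{lem:cut}.

The pairing gives a simple connected graph with probability $\ee^{-2}+o(1)$~\cite{BolBook}. For large $r$, at least an eighth of the $(6r-1)!!\ge(3r)!$ pairings therefore give a connected cubic graph of treewidth greater than $r/6-1$, and so at least $\lfloor r/6\rfloor$. Each isomorphism class arises from at most $(2r)!\,6^{2r}$ pairings. We conclude that
\[
c(r,\lfloor r/6\rfloor)\ge\frac{(3r)!}{8\,(2r)!\,36^r}\ge\frac{(2r)^r}{8\cdot36^r}\ge\left(\frac r{36}\right)^r .\qedhere
\]
\end{proof}

\end{document}
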